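\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm,a4wide}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zl}{\mathbb{Z}_{(\ell)}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\id}[1]{\mathfrak{#1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Shim}{Shim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\theoremstyle{plain}
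\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Integral preimages for the Shimura map on Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a single Shimura map is an isomorphism between the $\ell$-integral Hilbert modular forms of weights $3/2$ and $2$ congruent to a given newform, for suitable ordinary primes $\ell$. Over $\Q$ we include the non-ordinary and the Eisenstein primes, and we find the exact power of $\ell$ dividing the preimage given by ternary theta series.
\end{abstract}

\maketitle

\section*{Introduction}

Let $g$ be a Hilbert newform of parallel weight $2$ and level $\id c$ over a totally real field $F$. Extending the method of Gross \cite{Gr}, Sirolli attached to the corresponding quaternionic form $v_g$ a combination $\theta(v_g)$ of ternary theta series. His main result \cite[Theorem 5.3]{Si} says that
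\[
 \Shim_\xi(\theta(v_g))=m_\xi\, g
\]
for some scalar $m_\xi$, provided that the left hand side has level $\id c$.

Over $\C$ much more is now known. The Kohnen plus space over $F$ was developed in \cite{HI,Su}, and Sirolli and Tornar\'ia \cite{ST1,ST2} obtained non-zero preimages and Waldspurger formulas for most levels. These results leave open which primes divide the numbers $m_\xi$. They also leave open whether the Shimura map can be inverted without denominators, so that congruences between forms of weight $2$ lift to weight $3/2$.

We address both questions for odd, square-free level. Over any $F$, for an ordinary prime $\ell$ satisfying the usual minimality and genericity conditions, we prove that one map $\Shim_\xi$ is an isomorphism between the modules of $\ell$-integral forms congruent to $g$ (Theorem~\ref{thm:main}). For $F=\Q$ and level $N$ we prove this at every $\ell\nmid 6N$, ordinary or not, Eisenstein or not, unless the residual representation of $g$ is irreducible of conductor smaller than $N$. At the same primes we show (Theorem~\ref{thm:content}) that, up to an $\ell$-adic unit,
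\[
 \bigl(\gcd\nolimits_\xi m_\xi\bigr)^2=\frac{L(g,1)}{\Omega^+}\cdot\frac{\ip{v_g,v_g}}{d_g},
\]
where $\Omega^+$ is the real period and $d_g$ the modular degree. For an elliptic curve of prime conductor with $L(g,1)\ne0$, this is the analytic order of the Tate--Shafarevich group.

The closest earlier work is over $\Q$. The last formula amounts to finding a quadratic twist of $g$ whose central value is an $\ell$-adic unit. Such twists were known to exist for $\ell$ outside a finite set depending on $g$ \cite{OS,Bru}. For a prescribed $\ell$ the problem was studied by Prasanna \cite{Pr}, who related it to a conjecture on congruences in half-integral weight. Non-vanishing of this kind is a hypothesis in \cite{Ag,Du}.

\medskip

The first section recalls the facts we need about half-integral weight. In the second we compute $\Shim_\xi(\theta(v_g))$ for Eichler orders of arbitrary level, which removes the proviso in Sirolli's theorem.

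In the third section we determine the plus space of weight $1/2$ modulo $\ell$ over $\Q$, using Borcherds products. In the fourth we prove multiplicity one modulo $\ell$ in weight $3/2$, by the Taylor--Wiles method in the form given by Diamond \cite{Di} and Brochard \cite{Bro}.

In the fifth section we express the cokernel of the integral Shintani map as a quotient of two determinants. At Eisenstein primes this uses a congruence of Mazur \cite{Ma2}, and a result on class numbers proved with the trace formula, as in \cite{Wi}. In the sixth we show that this quotient is a unit, by applying the arithmetic Riemann--Roch theorem on both sides of the Shimura correspondence for Maass forms. Comparisons of this type were made for the Jacquet--Langlands correspondence in \cite{Fr,CV}.

The seventh section contains the main results and states what remains open. The last one gives an example.

\section{Hilbert modular forms of half-integral weight}\label{sec:1}

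Let $\OO$ be the ring of integers of $F$. We fix a prime $\ell\geq5$ unramified in $F$ and an isomorphism $\C\simeq\overline\Q_\ell$. We denote by $\ord$ the resulting valuation on $\C$, and write $x\sim y$ if $\ord x=\ord y$. Let $A$ be the ring of integers of a large enough finite extension of $\Q_\ell$, with residue field $k$.

For $h$ of weight $3/2$ and level $4\id c$ we put $c(\xi,\id a;h)=N(\id a)\lambda(\xi,\id a,h)$, where $\lambda$ is the Fourier coefficient of \cite{Sh,Si}. For $\xi\in F$ totally positive, let $\chi_\xi$ be the character of $F(\sqrt{-\xi})/F$, write the discriminant of this extension as $\xi\id a_\xi^2$, and put $c_\xi(h)=c(\xi,\id a_\xi;h)$. The Shimura map is given by
\begin{equation}\label{eq:shim}
 a(\id n,\Shim_\xi h)=\sum_{\id d\mid\id n,\ (\id d,\id c)=1}\chi_\xi(\id d)\,c(\xi,\id a_\xi\id n\id d^{-1};h),
\end{equation}
where the coefficients $a(\id n,\cdot)$ are normalized so that those of a newform are its eigenvalues. This is Kohnen's version of the map. It differs from that of \cite{Sh,Si} only in the Euler factors above $2$.

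Except in Section~\ref{sec:2}, the level $\id c$ is odd, square-free and prime to $\ell$. Let $S$ be the module of cusp forms of weight $2$, level $\id c$ and trivial character with coefficients in $A$, and let $\TT$ be its full Hecke algebra, so that $S=\Hom(\TT,A)$. Let $M$ be the module of cusp forms in the plus space of weight $3/2$ and level $4\id c$ which are orthogonal to the unary theta series and have all $c(\xi,\id a;h)$ in $A$. By \cite{Ko1,HI,Su}, the spaces $M\otimes\C$ and $S\otimes\C$ are isomorphic Hecke modules, and \eqref{eq:shim} equals $c_\xi(T_{\id n}h)$. Hence $\TT$ preserves $M$, and
\[
 J=\Hom(M,A)
\]
is generated over $\TT$ by the functionals $c_\xi$. For $j\in J$ we let $\Shim_j:M\to S$ be the transpose of $t\mapsto tj$, so that $\Shim_{c_\xi}=\Shim_\xi$.

The metaplectic group at the finite places not above $\ell$ preserves integrality of forms of level prime to $\ell$. This follows from the $q$-expansion principle applied to $h^4$.

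We will use the following facts; see \cite{Wa} for the first, and \cite{BM,GS,HI} for the others.
\begin{enumerate}
\item[(W1)] The genuine discrete spectrum of the metaplectic group is the sum of the unary theta series and of packets indexed by the cuspidal representations $\pi$ of $\mathrm{PGL}_2$. A product of members of the local packets of $\pi$ occurs if and only if $-1\in\SL_2(F)$ acts trivially on it, and then it occurs once.
\item[(W2)] At an odd prime, the local packet of $\pi_\pp$ contains as many spherical vectors, and as many Iwahori fixed vectors, as $\pi_\pp$. At an even prime, the type defining the plus space occurs once if $\pi_\pp$ is unramified, and does not occur otherwise.
\item[(W3)] The packet of a principal series $\pi(\mu,\mu^{-1})$ is the genuine principal series induced from $\mu$. At a finite place its Jacquet module has exponents $\mu^{\pm1}$. At a real place it contains the weight $1/2$ if and only if $\mu$ is even.
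\end{enumerate}
The condition on $-1$ depends only on the weight and the types, and it holds for all the spaces we consider.

\section{Ternary theta series}\label{sec:2}

Let $R$ be an Eichler order of arbitrary discriminant $\id c$ in a totally definite quaternion algebra $B$. Let $M(R)$ be the space spanned by its left ideal classes, with the height pairing $\ip{\,,\,}$. The theta map of \cite[Section 4]{Si} is given by
\[
 c(\xi,\id a;\theta([I]))=\#\{x\in\id a^{-1}(R_r(I)/\OO):4N(x)-\Tr(x)^2=\xi\},
\]
where $R_r(I)$ is the right order of $I$. The following computation is elementary. For odd, square-free $\id c$ it also follows from \cite{Su}.

\begin{proposition}\label{prop:exact}
Let $g$ be a newform of level $\id c$, and let $v_g\in M(R)$ have the same eigenvalues. Then $\Shim_\xi(\theta(v_g))=m_\xi\,g$ for every $\xi$, with $m_\xi=c_\xi(\theta(v_g))$.
\end{proposition}

\begin{proof}
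The map $\theta$ is invariant under two-sided ideals, so we may assume that these fix $v_g$. Then $g$ has trivial character, and $a(\pp,g)$ is $1$ if $\pp$ ramifies in $B$, is $-1$ for the other $\pp\parallel\id c$, and is $0$ if $\pp^2\mid\id c$. We may also assume that $K=F(\sqrt{-\xi})$ embeds in $B$.

The number $c(\xi,\id a_\xi\id n;\theta([I]))$ counts the embeddings of $\OO+\id n\OO_K$ in $R_r(I)$. Hence $c(\xi,\id a_\xi\id n;\theta(v_g))$ is the integral of the automorphic form $v_g$ over the set of $b\in K^\times\widehat F^\times\backslash\widehat B^\times$ such that $\OO+\id n\OO_K\subseteq b\widehat Rb^{-1}$. We can therefore work one prime at a time. Let $x_r$ be the characteristic function of the local condition at $\pp$ when $\pp^r\parallel\id n$.

If $\pp$ ramifies in $B$, then $x_r=x_0$. Otherwise, the maximal orders containing $\OO+\pp^r\OO_K$ form a subtree $\mathcal B_r$ of the Bruhat--Tits tree. It consists of the vertices within distance $r$ of $\mathcal B_0$, and each vertex of $\mathcal B_0$ has $1+\chi_\xi(\pp)$ neighbors in $\mathcal B_0$. If $\pp^n\parallel\id c$, then $x_r$ is the sum of the oriented paths of length $n$ in $\mathcal B_r$.

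For $n=0$ this gives $T_\pp x_0=x_1+\chi_\xi(\pp)x_0$, and $T_\pp x_r=x_{r+1}+N(\pp)x_{r-1}$ for $r\geq1$. For $n\geq1$ the newform $v_g$ kills the sum of the paths with a given initial or final segment of length $n-1$. If $n=1$, then $x_{r+1}+x_r$ is the sum of the edges starting in $\mathcal B_r$ and of those ending in $\mathcal B_r$, so it is killed. If $n\geq2$ and $r\geq1$, the interior vertices of a path in $\mathcal B_r$ lie in $\mathcal B_{r-1}$, so its last vertex can be changed freely and $x_r$ is killed. In each case \eqref{eq:shim} gives the Euler factor of $g$.
\end{proof}

\section{Forms of weight $1/2$ modulo $\ell$}\label{sec:3}

In this section $F=\Q$ and $\id c=N\Z$. We use classical $q$-expansions $\sum c(n)q^n$, and put $\Theta=q\,d/dq$. A \emph{form modulo $\ell$} is the reduction of an integral, weakly holomorphic form of level prime to $\ell$ whose principal parts at all cusps reduce to zero. This notion is stable under slashing by matrices in $\GL_2^+(\Zl)$. Recall from \cite{Ka} that a non-zero form of integral weight killed by $\Theta$ has filtration divisible by $\ell$.

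Let $\vartheta_0=\sum q^{n^2}$ and $\vartheta_1=\sum q^{(n+1/2)^2}$. The vector $\vartheta=\vartheta_0\id e_0+\vartheta_1\id e_1$ has weight $1/2$ for a unitary representation $\varrho$ of $\mathrm{Mp}_2(\Z)$. The map $(h_0,h_1)\mapsto h_0(4\tau)+h_1(4\tau)$ identifies forms on $\Gamma_0(N)$ of weight $1/2$ and type $\varrho$, or of weight $3/2$ and type $\overline\varrho$, with the plus spaces of level $4N$ \cite[Section 2]{LZ}.

\begin{lemma}\label{lem:sieve}
Let $h$ be a form modulo $\ell$ in the plus space of level $4N$ and weight $1/2$ or $3/2$. If $c(n)=0$ for all $n$ prime to some integer $P$, then $h=0$.
\end{lemma}

\begin{proof}
Let $p_1,\dots,p_r$ be the prime factors of $P$ other than $2$ and $\ell$, and let $h^{(i)}$ be the part of $h$ with exponents prime to $p_1\cdots p_i$. It lies in the plus space of level $4Np_1^2\cdots p_i^2$. The part of $h^{(r)}$ with odd exponents is killed by $\Theta$. Its fourth power has even filtration at most $6$ and no constant term, so it vanishes. Thus the second component of $h^{(r)}$ is zero. Applying a matrix congruent to $\sm{0&-1\\1&0}$ modulo $4$, we get $h^{(r)}=0$.

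It remains to see that a form of level $pL$ and trivial character, supported on multiples of a prime $p\nmid2\ell L$, vanishes. Let $f$ be a lift of it. The functions $(U_pf)/\vartheta_0$ and $f(\tau/p)/\vartheta_0(\tau)$ have the same reduction $u$. They transform by the character $\bigl(\frac{4p}{\cdot}\bigr)$ under $\Gamma_0(pL)$ and $\Gamma_0(L)\cap\Gamma^0(p)$, respectively. So $u$ is fixed by the two unipotent subgroups of $\Gamma(L)/\Gamma(pL)=\SL_2(\FF_p)$, which generate this group, while the diagonal acts by a non-trivial character. Hence $u=0$.
\end{proof}

We call $N$ \emph{neat} if it is odd, square-free, prime to $\ell$, and has a prime factor congruent to $11$ modulo $12$. Then $X=X_0(N)$ is smooth over $\Zl$, and $Y=Y_0(N)$ has no elliptic points in either fiber. There is one cusp of each width $t\mid N$, with parameter $q_t=q^{1/t}$. The fractional part $\nu$ of $t/4$ is $1/4$ for half of the cusps and $3/4$ for the others.

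Let $\partial=\Theta-E_2/24$ be the Serre derivative. The determinant of $\vartheta$ and $\partial\vartheta$ is $\eta^6/2$. So the bundle $E$ of forms of weight $1/2$ and type $\varrho$ has the model $\OO_Y\vartheta\oplus\Omega_Y^{-1}\partial\vartheta$ over $\Zl$. We extend it to $X$ by the frames $\id e_0,\,q_t^\nu\id e_1$. This is defined over $\Zl$, because $\id e_0,\,q^{1/4}\id e_1$ and $\vartheta,\partial\vartheta$ differ by a matrix in $\GL_2(\Zl[[q]])$. The section $\vartheta$ of $E$ vanishes nowhere. By the $q$-expansion principle, $h\mapsto h\,dq/q$ identifies $M$ with $H^0(X_A,E^\vee\otimes\Omega)$.

\begin{proposition}\label{prop:half}
If $N$ is neat, $H^0(X_{\FF_\ell},E)$ is spanned by $\vartheta$. In particular $H^1(X,E)$ is torsion-free.
\end{proposition}

\begin{proof}
Let $h$ be a section. Since $Y$ is affine, $h$ lifts to a weakly holomorphic form $f=\sum c(n)q^n$ over $\Zl$ whose principal parts are divisible by $\ell$. Let $d\geq1$ be square-free and prime to $\ell$. Put $L=4Nd$, $\zeta=e^{2\pi i/L}$, and let $\chi=\bigl(\frac{4d}{\cdot}\bigr)$, as a character modulo $L$. We claim that for almost all primes $p$,
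\begin{equation}\label{eq:borch}
 c(dn^2p^2)\equiv\chi(p)\,c(dn^2)\pmod\ell\qquad\text{whenever }\ell\nmid n.
\end{equation}

As in \cite{LZ}, consider the lattice $\Lambda$ of matrices $\sm{x&b\\-La&-x}$ with $x,a,b\in\Z$, with the form $x^2-Lab$. Let $[b]$ be the class of $\sm{0&b/L\\0&0}$ in $\Lambda'/\Lambda$. The numbers $\hat\chi(b)=d^{-1/2}\sum_u\chi(u)\zeta^{-bu}$ are integers. The form $U_df$ has level $L$ and character $\chi$, so $(U_df)\sum_b\hat\chi(b)[b]$ is modular on $\Gamma_0(L)$ for the Weil representation of $\Lambda$. Let $\mathbf f$ be its trace to level one.

After a Fourier transform in $b$, this Weil representation is the product of $\varrho$ and the permutation representation on $(\Z/L)^2$, and our vector is supported on the points $(0,u)$ with $u$ a unit. Hence only the trivial coset contributes to the components of $\mathbf f$ with $a\in\Z$. The space containing $\mathbf f$ has a basis with rational coefficients \cite{Mc}. Clearing a denominator prime to $\ell$, and applying a $\Z$-linear retraction of the cyclotomic integers onto $\Z$, we may thus assume that $\mathbf f$ has integer coefficients. Its principal part is still divisible by $\ell$. Conjugation by $\Gamma_0(L)$ preserves $\Lambda$ and multiplies the index of $[b]$ by the square of a unit, so it fixes $\mathbf f$.

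By \cite[Theorem 13.3]{Bo1}, a power of $q$ times
\[
 \prod_{n\geq1}\ \prod_{b\bmod L}(1-\zeta^bq^{2n})^{\hat\chi(b)c(dn^2)}
\]
is a meromorphic form $\Psi$ on $\Gamma_0(L)$. Its divisor on the upper half-plane is supported on CM points and divisible by $\ell$, and its multiplier has finite order \cite{Bo2}. Its weight is $0$ if $d>1$. If $d=1$ we multiply it by a power of $\eta$ to make the weight $0$. Choose $e\geq1$ such that $\Psi^e$ is a function on $X_0(L)$. It defines a class in $H^1(Y_0(L)_{\overline\Q},\mu_{e\ell})$, on which the Galois group acts through the primitive character attached to $\chi$, as the product shows. By the Eichler--Shimura relation, for $p\nmid Le\ell$ we have
\[
 T_p(\Psi^e)=\Psi^{e\chi(p)(1+p)}\,G^{e\ell}
\]
for a modular function $G$, where $T_p$ acts multiplicatively. The poles of $G$ outside the cusps have integral $j$-invariant, so $G$ has bounded denominators. By Gauss's lemma it is integral, once normalized to have leading coefficient $1$. Therefore $T_p-\chi(p)(1+p)$ kills $\Theta\log\Psi$ modulo $\ell$. Up to a unit factor, and up to a multiple of $E_2$ when $d=1$, this series is $\sum_{n,u\geq1}n\,c(dn^2)\chi(u)q^{2nu}$. Comparing Euler factors at $p$ gives \eqref{eq:borch}.

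By \eqref{eq:borch}, for $\ell\nmid n$ the coefficient $c(dn^2)$, as a functional on $H^0(X_{\FF_\ell},E)$, is an eigenvector of almost every $T_{p^2}$, with eigenvalue $\chi(p)(1+p^{-1})$. The space has finite dimension, so these functionals vanish for all but finitely many $d$. Using \eqref{eq:borch} with $d=1$, we see that $h-\frac12c(1)\vartheta$ satisfies the hypothesis of Lemma~\ref{lem:sieve}.
\end{proof}

\section{Multiplicity one modulo $\ell$}\label{sec:4}

Let $g\in S$ be a newform, with maximal ideal $\mm\subset\TT$ and semisimple residual representation $\bar\rho$. We consider three cases.
\begin{enumerate}
\item[(a)] $F$ is arbitrary, $\ell\geq7$, the image of $\bar\rho$ contains $\SL_2(\FF_\ell)$, $\bar\rho$ is ramified at every $\pp\mid\id c$, and $a(\id l,g)\neq0,\pm1$ in $k$ for every $\id l\mid\ell$.
\item[(b)] $F=\Q$, and $\bar\rho$ is irreducible and ramified at every $p\mid N$.
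\item[(c)] $F=\Q$, and $\bar\rho$ is reducible.
\end{enumerate}
The last one is treated in the next section.

\begin{proposition}\label{prop:mult}
In cases \textup{(a)} and \textup{(b)}, the space $(M\otimes k)[\mm]$ has dimension one.
\end{proposition}

\begin{proof}
Let $\kappa\equiv1\bmod(\ell-1)$, with $\kappa=1$ in case (b). Consider the deformations of $\bar\rho$ whose determinant is the power $2\kappa-1$ of the cyclotomic character, which are minimally ramified outside $\ell$, and which above $\ell$ are ordinary in case (a) and flat in case (b). The tangent space does not depend on $\kappa$.

There is a finite set $Q$ of primes $\qq\nmid2\ell\id c$ with the following properties; see \cite[Theorem 2.49]{DDT} and \cite{Fu}. First, $N(\qq)\equiv1\bmod\ell$, and $\bar\rho(\mathrm{Frob}_\qq)$ has distinct eigenvalues $\alpha_\qq,\beta_\qq$. Second, let $\Delta$ be the product of the quotients of order $\ell$ of the groups $(\OO/\qq)^\times$, and let $\mathcal R$ be the deformation ring obtained by allowing inertia at $Q$ to act through $\Delta$. Then $\mathcal R$ is topologically generated by $\#Q$ elements over $A$.

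In case (a) we also require that all units of $F$ be $\ell$-th powers modulo each $\qq$. The usual Chebotarev argument allows this. Indeed, let $F'$ be obtained from $F(\mu_\ell)$ by adjoining the $\ell$-th roots of the units. The group $\bar\rho(G_{F'})$ still contains $\SL_2(\FF_\ell)$. Moreover $\mathrm{Gal}(F'/F(\mu_\ell))$ is a sum of copies of $\mu_\ell$, so it has no subquotient isomorphic to $\ad^0\bar\rho(1)$.

Let $M_\kappa$ be the module of integral cusp forms in the plus space of parallel weight $\kappa+1/2$, on the kernel of $\Gamma_0(4\id c\prod\qq)\to\Delta$. Let $M_\kappa'$ be its direct summand on which the operators $T_\pp-a(\pp,g)$ for $\pp\nmid2\ell\id c\prod\qq$, and $U_\qq-\alpha_\qq$ for $\qq\in Q$, are residually nilpotent. In case (a) we also require $T_\ell$ to be invertible.

\smallskip
\emph{Step 1: $M'_\kappa\otimes k$ is free over $k[\Delta]$ for a suitable $\kappa$.}

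In case (a), consider the minimal compactification \cite{Ch} of the connected Hilbert modular variety attached to the kernel of $\Gamma_0(\prod\qq)\to\Delta$. The ordinary locus of its special fiber is affine, and $\Delta$ acts freely on it. Indeed, the stabilizer of a cusp comes from units. That of any other point comes from automorphisms of a polarized abelian variety, and these have order prime to $\ell$ because $[F(\mu_\ell):F]>2$. So there is a function on the ordinary locus whose trace under $\Delta$ is $1$. Multiplying by a high power of the Hasse invariant and lifting, we get an integral form $u$ of weight $w\equiv0\bmod(\ell-1)$ whose trace has $q$-expansion $1$ over $k$. We rescale the variable so that the exponents of $u$ lie in $4\OO$. Then multiplication by $u$ preserves the plus spaces.

Multiplication by the trace of $u$ shows that the spaces of $q$-expansions $M_{1+iw}\otimes k$ increase with $i$, compatibly with $\Delta$ and with the Hecke operators away from $\ell$. On their union $V$, multiplication by $u$ is an endomorphism whose conjugates under $\Delta$ add up to the identity. Hence $V$ is projective over $k[\Delta]$. For $\kappa>1$ the operator $T_\ell$ reduces, up to an element of $\Delta$, to the operator $U$ which replaces $c(\xi,\id a)$ by $c(\xi,\ell\id a)$. So the union of the spaces $M'_{1+iw}\otimes k$ is a direct summand of $V$. Their dimensions are bounded, by (W1)--(W3) and Hida's bound for the number of ordinary eigenforms \cite{Hi}. The claim follows for $\kappa=1+iw$ with $i$ large.

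In case (b), we first add to the level a new prime $r\equiv11\bmod 12$ with $r\equiv1\bmod\ell$. This is harmless, since $(r+1)^{-1}\Tr$ splits the inclusion of the forms of the original level. Let $X$ be the resulting curve of neat level, and let $X'\to X$ be its \'etale cover with group $\Delta$. Let $\mathcal V\supset E^\vee\otimes\Omega$ be the bundle of forms of weight $3/2$ with arbitrary constant terms. By Serre duality and Proposition~\ref{prop:half}, $H^1(X_k,\mathcal V)=0$. The direct image of $\OO_{X'_k}$ is a successive extension of trivial bundles. Thus $H^0(X',\mathcal V)$ commutes with reduction, and $H^0(X'_k,\mathcal V)$ has $\#\Delta$ times the dimension of its $\Delta$-invariants. Such a $k[\Delta]$-module is free. As $\bar\rho$ is irreducible, $M_1'$ is a direct summand of $H^0(X'_A,\mathcal V)$.

\smallskip
\emph{Step 2: the socle of $M'_\kappa\otimes k$ is a line.}

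Every $\pi$ contributing to $M'_\kappa$ is a principal series at $Q$, because $\alpha_\qq\ne\beta_\qq$. By (W1)--(W3) it contributes a line, on which $\Delta$ acts through the inertial characters attached to the $\alpha_\qq$. By local-global compatibility, $\mathcal R$ acts on $M'_\kappa$ through the algebra generated by the $T_\pp$, and the action of $\Delta$ comes from a map $A[\Delta]\to\mathcal R$.

Now $\mathcal R\otimes k$ has embedding dimension at most that of $k[\Delta]$, and it has a non-zero finite module which is free over $k[\Delta]$. By \cite[Theorem 1.1]{Bro}, this module is free over $\mathcal R\otimes k$, and $\mathcal R\otimes k$ is a flat relative complete intersection over $k[\Delta]$, hence Gorenstein. The rank is one, because $M'_\kappa$ and the image of $\mathcal R$ in its endomorphisms have the same rank over $A$. So the common eigenspace of the $T_\pp$ in $M'_\kappa\otimes k$ is a line.

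\smallskip
\emph{Step 3: $(M\otimes k)[\mm]$ embeds in this line.}

Let $h\neq0$ belong to $(M\otimes k)[\mm]$. In case (b) put $h'=h$. In case (a) put $h'=Uh$. Then \eqref{eq:shim} gives
\[
 Uh'=a(\ell\OO,g)\,h',\qquad c_\xi(h')=c_\xi(h)\prod_{\id l\mid\ell}\bigl(a(\id l,g)-\chi_\xi(\id l)\bigr),
\]
so $h'\ne0$. On forms of level prime to $\qq$ we have $U_\qq^2-U_\qq T_\qq+N(\qq)=0$ and $\Tr\circ\, U_\qq=N(\qq)T_\qq$. Therefore $\prod_\qq(U_\qq-\beta_\qq)h'$ lies in the line of Step~2. It is non-zero, since its trace is $\prod_\qq(\alpha_\qq-\beta_\qq)h'$.
\end{proof}

\section{The Shintani map}\label{sec:5}

In this section and the next $F=\Q$. We index $c_\xi,\chi_\xi,m_\xi$ and $\Shim_\xi$ by the fundamental discriminants $D=-\xi<0$. Petersson products $\ip{\,,\,}$ are integrals over $Y_0(N)$, not divided by the volume, and in weight $3/2$ we use the vector-valued forms. This agrees with the integral over $Y_0(4N)$ up to powers of $2$ and $3$. We let $(\,,\,)$ be the bilinear form on $M$ which equals $\pi\ip{\,,\,}$ on forms with real coefficients.

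Let $H^\pm$ be the eigenspaces of complex conjugation in $H_1(X_0(N),A)$. We write $\int_\gamma g$ for $\int_\gamma g\,dq/q$. The periods $\Omega^\pm$ of a newform $g$ are generators of the modules $\{\int_\gamma g:\gamma\in H^\pm\}$. For $D$ prime to $N$, the cycle $e_D=\sum_{b\bmod D}\chi_D(b)\{0,b/|D|\}$ lies in $H^-$, and
\[
 L_D:=\int_{e_D}g\ \sim\ \sqrt{|D|}\,L(g,\chi_D,1).
\]
Let $f\ne0$ be a form in $M$ with the eigenvalues of $g$. For $D$ prime to $N$, $c_D(f)$ vanishes unless $\chi_D(p)=-a(p,g)$ for all $p\mid N$. In that case the formulas of Kohnen \cite[Corollary 1]{Ko2} and of Gross (\cite{Gr,BSP}, \cite[Theorem 1.2]{CST}) give
\begin{equation}\label{eq:KG}
 \frac{c_D(f)^2}{(f,f)}\sim\frac{L_D}{\pi^2\ip{g,g}},\qquad
 \frac{m_D^2}{\ip{v_g,v_g}}\sim\frac{L(g,1)\,L_D}{\pi^2\ip{g,g}}.
\end{equation}
In the second formula $g$ has root number $+1$, the algebra $B$ ramifies at the primes $p\mid N$ with $a(p,g)=1$, and the height pairing is extended bilinearly. By Lemma~\ref{lem:sieve} some such $c_D(f)$ is non-zero. Hence
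\begin{equation}\label{eq:norm}
 (\theta(v_g),\theta(v_g))\sim L(g,1)\ip{v_g,v_g}.
\end{equation}

For $\gamma\in H^+$ and $j\in J$, the \emph{Shintani lift} $\Sigma(\gamma,j)\in M\otimes\C$ is defined by
\[
 (h,\Sigma(\gamma,j))=\int_\gamma\Shim_jh\qquad\text{for all }h\in M.
\]
It satisfies $\Sigma(t\gamma,j)=\Sigma(\gamma,tj)$ for $t\in\TT$.

\begin{lemma}\label{lem:kohnen}
We have $\Sigma(\gamma,j)\in M$. For $D$ prime to $N$ put $t_D=\prod_{p\mid N}(1-\chi_D(p)U_p^{-1})\in\TT$. Then, up to a unit independent of $\gamma$, the coefficient $c_D(\Sigma(\gamma,c_D))$ is the intersection number $t_D\gamma\cdot e_D$.
\end{lemma}

\begin{proof}
We may take $j=c_D$ and $\gamma$ integral. For $g'$ of level $L$, let $r_L(g';D,n)$ be the sum of the geodesic integrals of $g'(z)\,dz$, weighted by the genus character of $D$, over the $\Gamma_0(L)$-classes of forms $[a,b,c]$ of discriminant $|D|n$ with $L\mid a$. By Kohnen's formula for the kernel of $\Shim_D$ \cite[Theorems 1 and 2]{Ko2}, the adjoint of $\Shim_D$ sends $g'\in S\otimes\C$ to the form whose $n$-th coefficient is, up to a constant in $\pm2^\Z3^\Z$,
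\begin{equation}\label{eq:adj}
 \sum_{t\mid N}\mu(t)\chi_D(t)\,t^{-1}\,r_{N/t}\bigl(\Tr^N_{N/t}(w_tg');D,n\bigr).
\end{equation}
Define $g_\gamma$ by $\pi^2\ip{g',g_\gamma}=\int_\gamma g'$. It has real coefficients, and $\im(g_\gamma\,dq/q)$ is Poincar\'e dual to $\gamma$ up to a factor in $\pm2^\Z$. The form $\Sigma(\gamma,c_D)$ is the image of $\pi g_\gamma$ under the adjoint, and it has real coefficients. So these are $\Zl$-linear combinations of numbers $\im\int_Cg_\gamma=\frac1{2i}\int_{C-\overline C}g_\gamma$, where $C$ is closed or joins two cusps. All cusps are real, so $C-\overline C$ is closed. This proves integrality.

For $n=|D|$, the classes are the Atkin--Lehner translates of those of the forms $[0,|D|,c]$. As in the proof of \cite[Corollary 1]{Ko2}, this gives
\[
 2\pi i\,r_L(g';D,|D|)=\pm\int_{e_D}\prod_{p\mid L}(1+\chi_D(p)w_p)g',
\]
with a sign independent of $L$. Since $\Tr^N_{N/p}w_p=w_p+U_p$, the operator appearing in \eqref{eq:adj} is the product over $p\mid N$ of
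\[
 1+\chi_D(p)\bigl(w_p-p^{-1}(w_p+U_p)\bigr)=1-\chi_D(p)(w_pU_pw_p)^{-1}.
\]
Here we used $(U_pw_p+1)(U_pw_p-p)=0$. This product is the adjoint of $t_D$, and so it sends $g_\gamma$ to $g_{t_D\gamma}$.
\end{proof}

The next result is in the style of \cite{Wi}, but we need it without congruence conditions on the primes.

\begin{lemma}\label{lem:class}
Given signs $\epsilon_p$ for $p\mid N$, not all $+1$, there is $D<0$ with $\chi_D(p)=\epsilon_p$ for all $p\mid N$ whose class number $h(D)$ is prime to $\ell$.
\end{lemma}

\begin{proof}
Take an odd integer $t\equiv N\bmod N^2$ with $\ell\nmid t(1+432t)$. The curve $y^2+xy=x^3+t$ is semistable, has good reduction at $\ell$, and has $4$ points over $\FF_2$. So its representation $\bar\sigma$ modulo $\ell$ is surjective \cite[Proposition 21]{Se}, and its conductor $N_0$ is a multiple of $N$.

We now choose auxiliary primes as in \cite{Ra} and \cite[Theorem 1]{Kh}. The minimal flat Selmer group of $\ad^0\bar\sigma$ and its dual have the same dimension. The modules $\ad^0$ and $\ad^0(1)$ of $\GL_2(\FF_\ell)$ are irreducible, non-isomorphic, and have trivial $H^1$. Given a non-zero class in each Selmer group, we can therefore find a prime $q\not\equiv\pm1\bmod\ell$, with Frobenius eigenvalues $1$ and $q$, at which both classes are non-zero. Imposing the Steinberg condition at $q$ lowers both dimensions by one. After finitely many primes, with product $Q$, the deformation ring is a quotient of $\Z_\ell$. By level lowering and raising \cite{Ri,DT}, exactly one newform of level $N_0Q$ has residual representation $\bar\sigma$.

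Consider the cusp forms of level $N_0Q$ which are new at $Q$ and at the primes with $\epsilon_p=-1$. Let $n$ be prime to $N_0Q$ and a non-residue modulo every $p\mid N$. The discriminants $s^2-4n$ are then prime to $N$. By Eichler's trace formula, the trace of $T_n$ on this space is $\pm\sigma_1(n)$, with a fixed sign, plus a $\Z[1/6]$-linear combination of class numbers $h(D)$ with $\chi_D(p)=\epsilon_p$ for all $p\mid N$. If the lemma were false, we would get
\[
 \prod_{p\mid N}\Bigl(1-\Bigl(\frac np\Bigr)\Bigr)\cdot\bigl(\Tr T_n\mp\sigma_1(n)\bigr)=0\quad\text{in }k
\]
for all $n$ prime to $N_0Q$. This is a linear relation among systems of eigenvalues. That of $\bar\sigma$ occurs exactly once, since a non-trivial twist of $\bar\sigma$ of conductor dividing $N$ is not semistable. Systems attached to distinct semisimple representations differ at infinitely many primes and are linearly independent, so we have a contradiction.
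\end{proof}

\begin{proposition}\label{prop:eis}
Let $\mm$ be any maximal ideal of $\TT$ with reducible residual representation. There is $D$ prime to $N$ such that $J_\mm=\TT_\mm c_D$ and $H^-_\mm=\TT_\mm e_D$.
\end{proposition}

\begin{proof}
Since $N$ is square-free and prime to $\ell$, the representation is the sum of the trivial and cyclotomic characters. Hence $U_p\equiv\alpha_p\in\{1,p\}$ for $p\mid N$, and we take $\alpha_p=1$ whenever possible. Put $r_t=\mu(t)\prod_{p\mid t}\alpha_p^{-1}$ and
\[
 \mathcal E(z)=-\tfrac1{24}\sum_{t\mid N}r_t\,t\,E_2(tz).
\]
The difference between $\mathcal E$ and the cuspidal eigenform over $k$ attached to $\mm$ is a form of weight $\ell+1$ killed by $\Theta$, so it is zero. Since $E_2$ has filtration $\ell+1$, we get $\sum r_t\equiv0$. Thus some $\alpha_p$ equals $1$, and $\sum r_t=0$. The constant terms of $\mathcal E$ vanish modulo $\ell$, and in particular $\sum r_tt\equiv\sum r_t/t\equiv0$.

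For $\gamma=\sm{a&b\\c&d}\in\Gamma_0(N)$ with $c,d>0$, the transformation law of $\log\eta$ and the reciprocity law for Dedekind sums give
\[
 \phi(\gamma):=\int_z^{\gamma z}\mathcal E(z)\,dz=\frac12\sum_{t\mid N}r_t\,s(bt,d)-\frac{b}{24d}\sum_{t\mid N}r_tt+\frac{c}{24d}\sum_{t\mid N}\frac{r_t}{t}.
\]
The homomorphism $\phi$ takes values in $\Zl$. By the above, its reduction is a functional on $H_1(X_0(N),A)$ killed by $\mm$. Take $d=|D|$ and sum against $\chi_D(b)=-\chi_D(c)$. The sums $\sum\chi_D(b)b/d$ and $\sum\chi_D(b)c/d$ are $\ell$-integral, and $\sum_b\chi_D(b)s(bt,d)=\chi_D(t)B_{1,\chi_D}^2$. We obtain Mazur's congruence
\[
 \phi(e_D)\equiv\tfrac12B_{1,\chi_D}^2\prod_{p\mid N}(1-\chi_D(p)\alpha_p^{-1}),\qquad B_{1,\chi_D}\sim h(D).
\]
By Lemma~\ref{lem:class} we can choose $D$ with $\ell\nmid h(D)$ and $\chi_D(p)\not\equiv\alpha_p$ for all $p\mid N$. Then $e_D\notin\mm H^-$ and $t_D\notin\mm$.

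The constituents of $J_0(N)[\mm]$ are $\Z/\ell$ and $\mu_\ell$. As in \cite[II.14]{Ma1}, its \'etale part at $\ell$ embeds in the $\mm$-torsion of $H^0(X_0(N)_{\overline\FF_\ell},\Omega)$, which is a line by the $q$-expansion principle. So $(H^+\otimes k)[\mm]$ is a line. The pairing $\gamma\cdot w_N\gamma'$ identifies $H^-$ with $\Hom(H^+,A)$ as $\TT$-modules. Therefore $H^-_\mm$ is cyclic, and $e_D$ generates it.

Finally, consider the $\TT$-linear map $J\to\Hom(H^+,A)=H^-$ given by $j\mapsto c_D(\Sigma(\cdot,j))$. Since $w_Ne_D=\pm e_D$, Lemma~\ref{lem:kohnen} shows that it sends $c_D$ to a unit times $t_De_D$. So it is surjective at $\mm$. Both sides are free of the same rank over $A$, so it is an isomorphism at $\mm$, and $c_D$ generates $J_\mm$.
\end{proof}

Choose $\Z$-bases of the forms with integer coefficients in $S$ and in $M$, and of the groups $H_1(X_0(N),\Z)^\pm$. Let $P^\pm$ be the absolute values of the determinants of the two period matrices, and let $P$ be the Gram determinant of $(\,,\,)$. We put
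\[
 \delta(N)=\ord(P^+/P).
\]
For $A$-lattices $L'\subseteq L$, let $i(L:L')$ be the valuation of the determinant of the inclusion.

\begin{proposition}\label{prop:defect}
Let $I\subseteq M$ be the span of the Shintani lifts. Then $\delta(N)=i(M:I)\geq0$.
\end{proposition}

\begin{proof}
At a non-Eisenstein maximal ideal $H^+_\mm$ is free of rank one over $\TT_\mm$ \cite[Theorem 5.2]{Ri}. At an Eisenstein one $J_\mm$ is free of rank one, by Proposition~\ref{prop:eis}. Choose $j\in J$ which generates $J\otimes\C$ and generates $J_\mm$ at the Eisenstein ideals. Computing in two ways the determinant of $(h,\gamma)\mapsto\int_\gamma\Shim_jh$ on $M\times H^+$, we get
\[
 \ord P^++i(J:\TT j)=\ord P+i(M:\Sigma(H^+,j)).
\]
It remains to see that $I/\Sigma(H^+,j)\simeq J/\TT j$, where $\TT$ acts on $I$ through adjoints. At an Eisenstein ideal both sides vanish. At any other, a generator $\gamma$ of $H^+_\mm$ gives an isomorphism $\Sigma(\gamma,\cdot):J_\mm\to I_\mm$ carrying $\TT_\mm j$ onto $\Sigma(H^+,j)_\mm$.
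\end{proof}

\section{Determinants of Laplacians}\label{sec:6}

Our goal is to prove that $\delta(N)=0$ for neat $N$. Let $\psi(N)$ be the index of $\Gamma_0(N)$. Fix neat levels $N_i$ and integers $n_i$, and for a quantity $x$ depending on the level write $[x]=\sum n_ix(N_i)$. We assume that
\begin{equation}\label{eq:virtual}
 [\psi]=[\text{number of cusps}]=0.
\end{equation}
Then $[\text{genus}-1]=0$ as well. We write $x\approx y$ if $x-y$ is a rational linear combination of logarithms of primes other than $\ell$.

We smooth the metrics at the cusps, in the manner of \cite{Fin}. At the cusp of width $t$ write $\tau=t(x+iy)$. The frame $\id e_0,\,q_t^\nu\id e_1$ is orthogonal for the Petersson metric, with squared norms $(ty)^{1/2}$ and $(ty)^{1/2}e^{-4\pi\nu y}$. The squared hyperbolic norm of $dq_t$ is a constant times $y^2e^{-4\pi y}$. Fix a smooth concave function $\beta$ with $\beta(y)=y$ for $y\leq0$, and constant for $y\geq1$. For large $T$, replace $y$ by $y_T=T+\beta(y-T)$ in these three expressions. This gives smooth metrics on $E$ and on $X(\C)$, invariant under complex conjugation.

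Let $\Box_T$ be the $\bar\partial$-Laplacian on sections of $E$, let $\Delta_T$ be the Laplacian on functions, and let $\Delta_T^\pm$ be its even and odd parts under conjugation. We normalize them so that for $T=\infty$ they equal $-y^2(\partial_x^2+\partial_y^2)+iwy(\partial_x+i\partial_y)$, with $w=1/2$ and $w=0$. Determinants are zeta regularized and omit the zero eigenvalue. Let
\[
 \mathcal D_T=[\log\det\Box_T-\log\det\Delta^+_T].
\]
We compute the limit of $\mathcal D_T$ in two ways.

\begin{lemma}\label{lem:RR}
We have $\lim\mathcal D_T\approx[\log(P/P^+)]$.
\end{lemma}

\begin{proof}
Extend $X$ and $E$ to a regular model over $\Z$. For $W=E$ or $\OO_X$, the arithmetic Riemann--Roch theorem \cite{GiS} says that the degree of $\det R\Gamma(W)$ with its Quillen metric is
\begin{equation}\label{eq:RR}
 \tfrac12\hat c_1(W)\bigl(\hat c_1(W)-\hat c_1(\Omega)\bigr)-\hat c_2(W)+\operatorname{rk}W\cdot\bigl(\tfrac1{12}\hat c_1(\Omega)^2+C(1-\text{genus})\bigr),
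\end{equation}
with $C$ an absolute constant. Here and below we omit the contributions of the fibers away from $\ell$, which are independent of $T$ and $\approx0$. We claim that the limit of $[\eqref{eq:RR}]$ is $\approx0$.

The section $\vartheta$ gives an exact sequence $0\to\OO_X\to E\to\det E\to0$. Its Bott--Chern form is a constant times the squared norm of its second fundamental form. The latter comes from level one for $y\leq T$, and decays exponentially in $y$, uniformly in $T$. So its integral tends to a constant times $\psi(N)$.

We are left with the intersection numbers of the line bundles $\OO_X\vartheta$, $\det E$ and $\Omega^6$. They have sections $\vartheta$, $\eta^6$ and $\eta^{24}(dq/q)^6$ of level one, whose divisors over $\Zl$ are cuspidal. If $G$ is minus the logarithm of the squared norm of one of these sections, then at the cusp of width $t$
\[
 G=4\pi rty+G_T(y)-w\log t+\varepsilon .
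\]
Here $G_T$ depends only on $T$ and $\nu$, equals $-w\log y$ plus an absolute constant for $y\leq T$, and has slope $-4\pi\varsigma$ for $y\geq T+1$. The triple $(r,w,\varsigma)$ is $(0,\frac12,0)$, $(\frac14,1,\nu)$ or $(1,12,6)$. The error $\varepsilon$ is $O(e^{-c\min(y,T)})$, and its derivatives are $O(e^{-cy})$. The intersection number of two of these bundles, the second marked with a tilde, is
\[
 \frac1{8\pi}\int G\,\nabla^2\widetilde G\,dx\,dy+\frac12\sum_{t\mid N}(rt-\varsigma)\lim_{y\to\infty}\bigl(\widetilde G_T(y)+4\pi\tilde\varsigma y\bigr),
\]
up to $o(1)$ and a constant which is $\approx0$.

The region $y\leq T$ contributes a constant times $\psi(N)$, plus $\frac12r\tilde w\sum t\log(tT)+o(1)$. Consider next the region $y\geq T$ together with the second sum. Integrating by parts, the terms containing $rt$ add up to $\frac12rt\,(\widetilde G_T(T)-T\widetilde G_T'(T))$, and the last factor is independent of the cusp. The term containing $\log t$ tends to a rational multiple of $\log t$. The remaining terms depend only on $T$ and $\nu$. Since $\sum t=\psi(N)$, the claim follows from \eqref{eq:virtual}.

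Let $n$ be the genus. By Proposition~\ref{prop:half} the cohomology of $E$ over $\Zl$ is free, with $H^0=\Zl\vartheta$ and $H^1$ dual to the forms of weight $3/2$. As $T\to\infty$ the $L^2$ metrics converge to the Petersson metrics, by dominated convergence. By Poisson summation, the pointwise squared norm of $\vartheta$ is $\sum_{c,d}e^{-\pi|c\tau+d|^2/\im\tau}$, and unfolding gives $\ip{\vartheta,\vartheta}=2\vol(Y)$. By Riemann's bilinear relations, the Petersson Gram determinant of $S$ is $\pi^{-2n}P^+P^-$ up to a power of $2$. The square of the Quillen norm is that of the $L^2$ norm divided by the determinant of the Laplacian. So the claim gives
\[
 \lim[\log\det\Box_T]\approx[\log(\pi^{-n}\vol(Y)P)],\qquad
 \lim[\log\det\Delta_T]\approx[\log(\pi^{-2n}\vol(Y)P^+P^-)].
\]

Finally we apply the equivariant Cheeger--M\"uller theorem \cite{BZ} to complex conjugation on $X(\C)$. For an involution, it equates the equivariant analytic and Reidemeister torsions up to a rational power of $2$. Since conjugation anticommutes with the Hodge star, the analytic torsion is $\det\Delta_T^+/\det\Delta_T^-$. The Reidemeister torsion is $R_0^+R_1^-/(R_1^+R_2^-)$, where $R_i^\pm$ is the $L^2$ covolume of $H^i(X(\C),\Z)^\pm$. We have $R_0^+=1/R_2^-=\vol_T(X)^{1/2}$ and, up to powers of $2$, $(R_1^\pm)^2=P^\mp/P^\pm$. Hence
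\[
 \lim\log(\det\Delta^+_T/\det\Delta_T^-)\approx\log(\vol(Y)P^+/P^-).
\]
Thus $\lim[\log\det\Delta_T^+]\approx[\log(\pi^{-n}\vol(Y)P^+)]$, and the lemma follows.
\end{proof}

Let $\mathcal L_T$ be either $\Box_T$ or $\Delta_T^+$. Its kernel is a line. Let $k_T(u)$ be the pointwise trace of the heat kernel of $\mathcal L_T$ on the diagonal. Let $k^0_T(u)$ be that of the operator $\mathcal L_T^0$ obtained by restricting to the discs $y\geq2$, with Dirichlet conditions. For $T\leq\infty$ put
\[
 K_T(u)=\int_{X\smallsetminus\{y>5\}}k_T(u)+\int_{y>5}\bigl(k_T(u)-k_T^0(u)\bigr).
\]
The term subtracted at a cusp depends only on $T$ and $\nu$. So $[K_T(u)]=[\Tr e^{-u\mathcal L_T}]$ for finite $T$.

\begin{lemma}\label{lem:limit}
We have $\int_0^\infty|K_T(u)-K_\infty(u)|\,du/u\to0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
We first show that $\|\bar\partial s\|^2\geq c\|s\|^2$, with $c>0$ independent of $T$, for sections $s$ supported in a disc $y>1$. Expand a component of $s$ as $\sum s_n(y)q_t^n$. The area form is at most $y^{-2}dx\,dy$. So it suffices to prove
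\[
 \int|s_n'|^2W\,dy\geq c\int|s_n|^2Wy^{-2}dy,\qquad W=y_T^w\,e^{-4\pi(\nu y_T+ny)},
\]
where $w\in\{0,\frac12\}$ and $\nu\in\{0,\frac14,\frac34\}$. If $n\geq0$, then $Wy^{-w}$ is non-increasing, so $\int_1^yW^{-1}\int_y^\infty Wy^{-2}\leq4$, and $s_n(1)=0$. If $n<0$, then $We^{-\pi y}$ is non-decreasing, so $\int_1^yWy^{-2}\int_y^\infty W^{-1}\leq\pi^{-2}$, and $s_n(\infty)=0$. In both cases the weighted Hardy inequality applies.

It follows that the non-zero spectrum of $\mathcal L_T$ is bounded away from $0$, uniformly for large $T\leq\infty$. Otherwise there would be unit vectors $s$, orthogonal to the kernel, with $\bar\partial s\to0$. Apply the inequality to $s$ times a cutoff which rises from $0$ to $1$ linearly in $\log y$ on $[\sqrt Z,Z]$. The mass of $s$ on $y>Z$ is then $O(\|\bar\partial s\|^2+(\log Z)^{-2})$. So a subsequence converges to a square-integrable holomorphic section of norm one which is orthogonal to the kernel. Such a section extends to $X$, and this is a contradiction.

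Let $\chi$ be a function of $y$ which rises smoothly from $0$ to $1$ on $[3,4]$. By Duhamel's formula,
\begin{equation}\label{eq:duh}
 e^{-u\mathcal L_T}\chi-\chi e^{-u\mathcal L^0_T}=\int_0^ue^{-(u-v)\mathcal L_T}(\chi\mathcal L_T-\mathcal L_T\chi)\,e^{-v\mathcal L_T^0}\,dv .
\end{equation}
Let $z$ range over a fixed compact subset of $Y$, away from $y=2$ in the Dirichlet case. By finite propagation speed \cite{CGT}, the heat kernel at time $v$ centered at $z$, and its derivatives in $z$, have $L^2$ norm $O(e^{-cd^2/v})$ on the set of points at distance at least $d$ from $z$, for $d$ bounded below. The constants depend only on the geometry near $z$, and so not on $T$.

The commutator in \eqref{eq:duh} has order one and is supported in $3\leq y\leq4$. By Cauchy--Schwarz, the part $y>Z\geq5$ of $K_T(u)$ is therefore $O(ue^{-c(\log Z)^2/u})$, uniformly in $T$. On a fixed compact set, $k_T(u)-k_\infty(u)=O(e^{-c(\log T)^2/u})$, again by finite propagation speed. So $K_T(u)\to K_\infty(u)$ for each $u$, and the difference is $O(e^{-c/u})$ for $u\leq1$.

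For $u\geq1$, let $\Pi$ be the projection on the kernel and multiply \eqref{eq:duh} on the left by $1-\Pi$. The result expresses $(e^{-u\mathcal L_T}-\Pi)\chi-\chi e^{-u\mathcal L_T^0}$ as the rank one operator $-\Pi\chi e^{-u\mathcal L_T^0}$ plus an integral in which both heat operators decay exponentially. The same estimate now gives $K_T(u)=1+O(e^{-cu})$, uniformly in $T$. We conclude by dominated convergence.
\end{proof}

The next comparison is close to Arakawa's relation between Selberg zeta functions \cite{Ar}.

\begin{lemma}\label{lem:spec}
We have $\lim\mathcal D_T\approx0$.
\end{lemma}

\begin{proof}
We compare $4\Box_\infty$ with $\Delta_\infty^+$. The factor $4$ changes $\mathcal D_T$ by a fixed rational multiple of $\log2$, since the value at $0$ of the spectral zeta function is a rational topological invariant. For either operator, the spectral expansion and the Maass--Selberg relations \cite{Fis} give
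\[
 [K_\infty(u)]=\Bigl[\sum_je^{-u\lambda_j}-\frac1{4\pi}\int_{\mathbb R}e^{-u(1/4+r^2)}\frac{\varphi'}{\varphi}\bigl(\tfrac12+ir\bigr)dr+\frac14e^{-u/4}\Tr\Phi\bigl(\tfrac12\bigr)\Bigr].
\]
Here the $\lambda_j$ are the discrete eigenvalues, $\Phi(s)$ is the scattering matrix at the eigenvalue $s(1-s)$, and $\varphi=\det\Phi$. There is one Eisenstein series for each cusp. Its constant terms are combinations of $y^{as}$ and $y^{a(1-s)}$, where $a=1/2$ for $4\Box_\infty$ and $a=1$ for $\Delta_\infty^+$. In weight $0$ all Eisenstein series are even, because the cusps are real.

The discrete spectra coincide. Indeed, $0$ is a simple eigenvalue of both operators, and vectors of weight $1/2$ in the representations generated by unary theta series are holomorphic. By (W1)--(W3), the remaining eigenfunctions of $4\Box_\infty$ correspond to the even Maass cusp forms on $\Gamma_0(N)$, with the same eigenvalues and multiplicities.

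Write the constant terms in the variable $\im\tau=ty$. By the factorization of the intertwining operator, $\Phi(s)$ is then the scattering coefficient of level one times $\bigotimes_{p\mid N}\Phi_p(s)$, and $\Phi_p$ can be computed at level $p$. Let $\mathcal E$ be the Eisenstein series of level one, and let $U$ be $U_{p^2}$ in weight $1/2$ and $U_p$ in weight $0$. In both weights $U$ multiplies the term $(\im\tau)^{as}$ at infinity by $p^{-s}$, and $\Tr(U\mathcal E)=p(p^{-s}+p^{s-1})\mathcal E$. The constant term of a trace is the constant term at $\infty$ plus $p$ times that at $0$. So the coefficients of $(\im\tau)^{as}$ in $\mathcal E$ and $U\mathcal E$ at the two cusps form the matrix
\[
 C_p(s)=\begin{pmatrix}1&1\\p^{-s}&p^{-s}+p^{s-1}-p^{-s-1}\end{pmatrix}.
\]
Hence $\Phi_p(s)=C_p(s)^{-1}C_p(1-s)$ is the same in both weights, and $\Phi_p(\frac12)=1$.

By \eqref{eq:virtual}, the scattering coefficient of level one and the term $\Tr\Phi(\frac12)$ drop out. Returning to the variable $y$ multiplies $\varphi$ by $\prod_tt^{a(1-2s)}$. Thus the two functions $[K_\infty(u)]$ differ by a rational multiple of $[\sum_t\log t]\,e^{-u/4}/\sqrt{4\pi u}$. The derivative at $z=0$ of
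\[
 \frac1{\Gamma(z)}\int_0^\infty u^{z-1}\frac{e^{-u/4}}{\sqrt{4\pi u}}\,du
\]
is $-1/2$. The result now follows from Lemma~\ref{lem:limit}.
\end{proof}

\begin{theorem}\label{thm:onto}
If $N$ is neat, then $\delta(N)=0$. That is, $M$ is spanned by the Shintani lifts $\Sigma(\gamma,c_D)$ with $\gamma\in H^+$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:RR} and~\ref{lem:spec}, $[\delta]=0$ whenever \eqref{eq:virtual} holds. The levels $11$, $23$ and $47$ have two cusps each and distinct indices, and two of them are prime to $\ell$. So it suffices to treat these prime levels $p$.

Let $R$ be a maximal order of discriminant $p$. Its ideal classes correspond to the $2$, $3$ or $5$ supersingular $j$-invariants. Take the discriminants $\{-3\}$, $\{-3,-4\}$ or $\{-3,-4,-7,-8\}$, respectively. They have class number one and $p$ is inert in them. Their $j$-invariants are $\{0\}$, $\{0,3\}$ or $\{0,36,9,10\}$ modulo $p$, so they account for all the classes but one. For these $D$, the number $c_D(\theta(v))$ is a unit times the corresponding coordinate of $v$. Hence $\theta$ is injective over $k$ on the vectors of degree zero. Comparing ranks, it maps the lattice of these vectors onto $M$.

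By the mass formula, this lattice has discriminant $\sim p-1$. So \eqref{eq:norm} gives $P\sim(p-1)\prod_gL(g,1)$. Let $e=\{0,\infty\}\in H^+\otimes\C$ be the winding element. The product $\prod_gL(g,1)$ is, up to a unit, the period determinant of $S$ against the lattice $\TT e$. The quotient $\TT e/(\TT e\cap H^+)$ is generated over $A$ by the cuspidal divisor class, which is killed by $p-1$. Therefore $\ord P\geq\ord P^+$, that is, $\delta(p)\leq0$. Proposition~\ref{prop:defect} gives the opposite inequality.
\end{proof}

\section{Integral preimages}\label{sec:7}

We can now prove the main results. Recall that $\id c$ is odd and square-free, and that $\ell\nmid6\id c$ is unramified in $F$. We let $M(R,A)$ be the $A$-span of the ideal classes of an Eichler order $R$ of discriminant $\id c$, and we take $v_g$ primitive in it.

\begin{theorem}\label{thm:main}
Let $g\in S$ be a newform satisfying \textup{(a)}, \textup{(b)} or \textup{(c)} of Section~\ref{sec:4}. There is $\xi$ such that
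\[
 \Shim_\xi:M_\mm\longrightarrow S_\mm
\]
is an isomorphism. In cases \textup{(a)} and \textup{(b)}, the map $\Shim_\xi\circ\,\theta:M(R,A)_\mm\to S_\mm$ is an isomorphism if and only if $\theta(v_g)$ is non-zero over $k$.
\end{theorem}

\begin{proof}
The module $J_\mm$ is generated by the $c_\xi$, and it is cyclic by Propositions~\ref{prop:mult} and~\ref{prop:eis}. So a single $c_\xi$ generates it. As $J_\mm$ is faithful, $t\mapsto tc_\xi$ is an isomorphism $\TT_\mm\to J_\mm$, and $\Shim_\xi$ is its transpose.

In cases (a) and (b) the level is minimal, so the $\mm$-torsion of $M(R,A)\otimes k$ is spanned by $v_g$ \cite[Theorem 1.1]{Man}. Hence $\theta$ is injective on $M(R,A)_\mm\otimes k$ if and only if it does not kill $v_g$. The modules $M(R,A)_\mm$ and $M_\mm$ have the same rank, which proves the last claim.
\end{proof}

Thus every integral form in $S_\mm$, eigenform or not, has a unique integral preimage in $M_\mm$. Congruences in $S_\mm$ modulo any ideal of $A$ lift to the preimages.

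Over $\Q$ we can say exactly how divisible $\theta(v_g)$ is. Let $d_g=\pi^2\ip{g,g}/(\Omega^+\Omega^-)$. For an optimal elliptic curve this is the modular degree, up to a unit.

\begin{theorem}\label{thm:content}
Let $F=\Q$, let $g$ have root number $+1$, and let $B$ ramify at the primes $p\mid N$ with $a(p,g)=1$. In cases \textup{(b)} and \textup{(c)},
\[
 2\min_D\ord(m_D)=\ord\left(\frac{L(g,1)}{\Omega^+}\cdot\frac{\ip{v_g,v_g}}{d_g}\right).
\]
At the remaining primes $\ell\nmid6N$ we have $\min_D\ord(m_D)\leq\ord(L(g,1)/\Omega^+)$.
\end{theorem}

\begin{proof}
Let $f$ generate the submodule of $M$ with the eigenvalues of $g$. We first show that, for every $\ell\nmid 6N$,
\begin{equation}\label{eq:period}
 (f,h)\in A\,\Omega^+\qquad\text{for all }h\in M.
\end{equation}
Take a prime $r\nmid N$ with $r\equiv11\bmod12$ and $r\equiv1\bmod\ell$. Passing to level $Nr$ multiplies $(f,h)$ by the unit $r+1$. By Theorem~\ref{thm:onto}, at that level $h$ is a combination of lifts $\Sigma(\gamma,c_D)$. By \eqref{eq:shim}, the product of $f$ with such a lift is $c_D(f)\int_\gamma\bigl(g(z)-\chi_D(r)g(rz)\bigr)$. This lies in $A\,\Omega^+$, as we see by pushing $\gamma$ forward along the two degeneracy maps.

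In cases (b) and (c) there is $D$ prime to $N$ such that $c_D$ generates $J_\mm$. In case (b) this follows from Proposition~\ref{prop:mult} and Lemma~\ref{lem:sieve}, and in case (c) from Proposition~\ref{prop:eis}. We may assume that $c_D(f)=1$. Then $\theta(v_g)=m_Df$, so the minimum is attained at $D$. By the second formula in \eqref{eq:KG}, we have to prove that $L_D\sim\Omega^-$. In case (c) this holds because $e_D$ generates $H^-_\mm$.

In case (b), the projection of $S$ on the line spanned by $g$ is $d_g^{-1}Ag$, by Hida's formula for the congruence number \cite[\S4.4]{DDT}. By Theorem~\ref{thm:main} the projection of $M$ on the line spanned by $f$ is $d_g^{-1}Af$. Hence \eqref{eq:period} gives $(f,f)\in d_g\Omega^+A$. By the first formula in \eqref{eq:KG},
\[
 \frac{\Omega^-}{L_D}\sim\frac{(f,f)}{d_g\,\Omega^+}\in A .
\]
Since $L_D\in A\,\Omega^-$ by the definition of $\Omega^-$, we get $L_D\sim\Omega^-$.

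At the remaining primes $\bar\rho$ is irreducible, so there is $v\in M(R,A)$ of degree zero with $\ip{v_g,v}=1$. Write $\theta(v_g)=mf$, so that $\ord m=\min_D\ord(m_D)$. By \eqref{eq:norm} and \eqref{eq:period}, $L(g,1)\sim(\theta(v_g),\theta(v))\in mA\,\Omega^+$.
\end{proof}

\begin{remark}
We expect the isomorphism $M_\mm\simeq S_\mm$ and the equality in Theorem~\ref{thm:content} to hold also when $\bar\rho$ is irreducible and unramified at some prime of the level. We have not proved this; what is missing is an Ihara lemma in half-integral weight. For $F\neq\Q$ we have not treated non-ordinary or Eisenstein primes, nor determined the valuation of $\theta(v_g)$.
\end{remark}

\section{An example}\label{sec:8}

Let $g$ correspond to an optimal elliptic curve over $\Q$ of prime conductor $N$, with $L(g,1)\ne0$, and let $t$ be the order of its rational torsion. Up to powers of $2$, its Tamagawa number is $t$, and $\ip{v_g,v_g}$ is $t$ times its modular degree \cite{MO}. There are no cusp forms of weight $2$ and level one, so by \cite{Ri} every $\ell\nmid6N$ falls under (b) or (c). By Theorem~\ref{thm:content}, away from $6N$ the square of $\gcd_Dm_D$ equals $t\,L(g,1)/\Omega^+$. This is the order of the Tate--Shafarevich group predicted by the Birch and Swinnerton-Dyer conjecture.

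For instance, take $N=11$ and the Eisenstein prime $\ell=5$. The two ideal classes have heights $2$ and $3$, and $v_g$ is their difference, so $\ip{v_g,v_g}=5$. We have $L(g,1)/\Omega^+\sim1/5$ and $d_g\sim1$. The theorem says that some $m_D$ is prime to $5$, and indeed $\theta(v_g)=\pm2(q^3-q^4+\cdots)$.

\end{document}
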